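# A short proof of the free energy formula for the generalized random energy model at complex temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Klimovsky computed the limiting log-partition function of the generalized random energy model (GREM) at every complex inverse temperature. Their proof first finds the limit law of the partition function in each phase and on each phase boundary. We give a short, self-contained proof that uses no limit laws. One fractional moment per level gives the upper bound, and an elementary anti-concentration inequality controls the cancellations in the lower bound. The proof also yields exponentially small deviation probabilities, and almost sure convergence of the free energy and of the distribution of zeros.

## 1. The theorem

Fix $d\ge1$, variances $a_1,\dots,a_d>0$, and numbers $\ell_k=\log\alpha_k>0$. Put $\sigma_k=\sqrt{2\ell_k/a_k}$. Let $N_k=N_{n,k}$ be positive integers, and assume
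$$
\lim_{n\to\infty}\frac1n\log N_k=\ell_k,\qquad \sigma_1\le\dots\le\sigma_d. \tag{1}
$$
Let the $\xi_{j_1\dots j_k}$ be independent standard real Gaussian variables. For $\beta=\sigma+i\tau\in\mathbb C$, define
$$
\mathcal Z_n(\beta)=\sum_{j_1=1}^{N_1}\cdots\sum_{j_d=1}^{N_d}\exp\Big(\beta\sum_{k=1}^d\sqrt{na_k}\,\xi_{j_1\dots j_k}\Big),
\qquad \Phi_n(\beta)=\frac1n\log|\mathcal Z_n(\beta)|.
$$
For each level $k$, split the plane into three phases:
$$
G_k=\{2|\sigma|>\sigma_k,\ |\sigma|+|\tau|\ge\sigma_k\},\qquad
F_k=\{2|\sigma|\le\sigma_k,\ 2|\beta|^2\ge\sigma_k^2\},
$$
and $E_k=\mathbb C\setminus(G_k\cup F_k)$. Set $p=p_1+\dots+p_d$, where
$$
p_k(\beta)=\begin{cases}
|\sigma|\sqrt{2a_k\ell_k}, & \beta\in G_k,\\
\frac12\ell_k+a_k\sigma^2, & \beta\in F_k,\\
\ell_k+\frac12a_k(\sigma^2-\tau^2), & \beta\in E_k.
\end{cases}
$$
These expressions agree on common boundaries, so the assignment of boundary points to phases does not affect $p$.

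Call a sequence *exponentially small* if it is at most $e^{-cn}$ for some $c>0$ and all large $n$.

**Theorem.** *Assume (1). For every $\beta\in\mathbb C$, $\Phi_n(\beta)\to p(\beta)$ in probability and in $L^q$ for every $1\le q<\infty$. Moreover, $\mathbb P(|\Phi_n(\beta)-p(\beta)|>\varepsilon)$ is exponentially small for every $\varepsilon>0$. Hence the convergence is almost sure under any coupling of the models for different $n$.*

### Previous results

For real $\beta$ the formula is due to Derrida and Gardner [5] and to Capocaccia, Cassandro and Picco [2]. For complex $\beta$ and $d=1$ it was derived by Derrida [3] and proved in [10]. For general $d$, Takahashi [15] predicted the phase diagram by the replica method.

Kabluchko and Klimovsky [11, Theorem 2.1] proved convergence in probability and in $L^q$, assuming $N_k\sim\alpha_k^n$ and $\sigma_1<\dots<\sigma_d$. To my knowledge, theirs is the only previous proof. It draws on Sections 3–14 of [11], which contain central limit theorems, the meromorphic continuation of a Poisson cascade zeta function, and separate limit theorems for three kinds of phase boundary and for the triple points. The authors state in [11, §2.12] that they know no rigorous proof that avoids computing the fluctuations.

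Later work on branching Brownian motion [8] and on the weakly correlated continuous random energy model [7] also derives the free energy from the fluctuations. For trees with i.i.d. complex weights there is a direct moment method, due to Derrida, Evans and Speer [4] and simplified by Medina-Espinosa and Moreno Flores [13]. In part of the glassy phase it requires the modulus and the argument of each weight to be independent, which fails here.

### What is new

The main contribution is a direct proof of the whole of [11, Theorem 2.1]. It treats $F_k$, $G_k$ and all phase boundaries by a single argument. It uses neither the real-temperature formula nor any result of [10, 11]. The two classical inequalities on which it rests are proved below in a few lines each.

The exponential bound, the almost sure convergence and the weaker hypotheses (1) require no extra work. Section 6 deduces an almost sure version of the theorem on zeros, [11, Theorem 2.3]. The finer fluctuation theorems of [11] are neither used nor reproved.

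The ingredients have the following sources.

- Describing the phases by optimizing over fractional moments goes back to [4].
- Induction over levels with the von Bahr–Esseen inequality [1] appears in [11], as does isolating one summand to obtain uniform integrability.
- Kabluchko and Zaporozhets [12] used the Kolmogorov–Rogozin inequality [14] to exclude cancellation in random power series. Our proof of that inequality follows Esseen's method [6].

The observation that makes the proof short is that the Kolmogorov–Rogozin lower bound, applied at the right energy, matches the best fractional moment upper bound on the exponential scale.

## 2. The recursion and its exponents

In Sections 2–5, $\beta$ is fixed. Constants may depend on $\beta$ and on the model, but not on $n$. By the symmetry of the Gaussian law we may assume $\sigma\ge0$. We may also assume $\beta\ne0$, since $\mathcal Z_n(0)=N_1\cdots N_d$. Write $\|X\|_r=(\mathbb E|X|^r)^{1/r}$ for all $r>0$. This quantity is nondecreasing in $r$.

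Let $Z_k$ be the partition function of the model made of levels $k,\dots,d$. Thus $Z_1=\mathcal Z_n(\beta)$, $Z_{d+1}=1$, and
$$
Z_k=\sum_{j=1}^{N_k}e^{\beta g_j}Y_j, \tag{2}
$$
where $g_j\sim N(0,na_k)$, each $Y_j$ is a copy of $Z_{k+1}$, and all these variables are independent. We write $X=e^{\beta g}Y$ for a generic summand. The exponent we aim for is
$$
L_k=p_k+\dots+p_d,\qquad L_{d+1}=0.
$$

Define
$$
m_k=\ell_k+\tfrac12a_k(\sigma^2-\tau^2),\qquad h_k(r)=\frac{\ell_k}{r}+\tfrac12a_kr\sigma^2 .
$$
The Gaussian moment generating function gives
$$
N_k\,|\mathbb Ee^{\beta g}|=e^{nm_k+o(n)},\qquad N_k^{1/r}\,\|e^{\beta g}\|_r=e^{nh_k(r)+o(n)}. \tag{3}
$$
On $(0,2]$ the function $h_k$ is smallest at $r_k=\min(2,\sigma_k/\sigma)$, where $r_k=2$ if $\sigma=0$. Put $f_k=h_k(r_k)$. By (1),
$$
r_1\le\dots\le r_d\le r_{d+1}:=2 .
$$

**Lemma 1.**

*(a) $\beta\in E_k$ if and only if $r_k>1$ and $m_k>f_k$. In that case $p_k=m_k$, and otherwise $p_k=f_k$. In particular, $f_k\le p_k$ always, and $m_k\le p_k$ if $r_k>1$.*

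*(b) If $\beta\in E_k$, then $\beta\in E_j$ for all $j\ge k$.*

*Proof.* If $2\sigma\le\sigma_k$, then
$$
r_k=2,\qquad f_k=\tfrac12\ell_k+a_k\sigma^2,\qquad m_k-f_k=\tfrac14a_k(\sigma_k^2-2|\beta|^2).
$$
If $2\sigma>\sigma_k$, then
$$
r_k=\sigma_k/\sigma,\qquad f_k=a_k\sigma_k\sigma,\qquad m_k-f_k=\tfrac12a_k\big((\sigma_k-\sigma)^2-\tau^2\big).
$$
Since $a_k\sigma_k=\sqrt{2a_k\ell_k}$, comparison with the definitions gives (a).

For (b), let $r=r_k>1$. The quantity
$$
\frac{2}{a_j}\big(m_j-h_j(r)\big)=\Big(1-\frac1r\Big)\sigma_j^2-(r-1)\sigma^2-\tau^2
$$
is positive at $j=k$ and nondecreasing in $j$. So for $j\ge k$ we have $m_j>h_j(r)\ge f_j$ and $r_j>1$. ∎

## 3. The upper bound

Let $S=X_1+\dots+X_N$ be a sum of independent copies of a complex random variable $X$ with $\|X\|_r<\infty$. Then
$$
\begin{aligned}
\|S\|_r&\le N^{1/r}\|X\|_r &&(0<r\le1),\\
\|S-\mathbb ES\|_r&\le 2N^{1/r}\|X\|_r &&(1<r\le2).
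\end{aligned} \tag{4}
$$
The first bound follows from the subadditivity of $t\mapsto t^r$. The second is a form of the von Bahr–Esseen inequality. To prove it, let $D_j=X_j-X_j'$, where the $X_j'$ are further independent copies, and let $\epsilon_j$ be independent uniform signs. Jensen's inequality, the symmetry of the $D_j$, and the subadditivity of $t\mapsto t^{r/2}$ give
$$
\mathbb E|S-\mathbb ES|^r\le\mathbb E\Big|\sum D_j\Big|^r=\mathbb E\Big|\sum\epsilon_jD_j\Big|^r
\le\mathbb E\Big(\sum|D_j|^2\Big)^{r/2}\le N\,\mathbb E|D_1|^r\le 2^rN\,\mathbb E|X|^r .
$$

**Proposition 2.** *For every $k\le d$, $\|Z_k\|_{r_k}\le e^{nL_k+o(n)}$. If $r_k>1$, then also*
$$
\|Z_k-\mathbb EZ_k\|_{r_k}\le e^{n(f_k+L_{k+1})+o(n)}. \tag{5}
$$

*Proof.* We use downward induction on $k$. The first bound is trivial for $k=d+1$. Let $k\le d$ and $r=r_k$. Since $r\le r_{k+1}$, the induction hypothesis gives $\|Y\|_r\le e^{nL_{k+1}+o(n)}$. By (3) and independence,
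$$
N_k^{1/r}\|X\|_r\le e^{n(f_k+L_{k+1})+o(n)}.
$$
If $r\le1$, the claim follows from (4) and $f_k\le p_k$.

If $r>1$, then (4) gives (5). In addition,
$$
|\mathbb EZ_k|\le N_k|\mathbb Ee^{\beta g}|\,\|Y\|_r\le e^{n(m_k+L_{k+1})+o(n)}.
$$
Add this to (5) and use $f_k,m_k\le p_k$. ∎

## 4. The lower bound

We will use the following fact twice.

**(W)** *A real Gaussian variable with any mean and standard deviation $s>0$, reduced modulo $2\pi$, has density at most $1+1/s$.*

Indeed, this density is $\sum_{j\in\mathbb Z}\varphi(x+2\pi j)$, where $\varphi$ is the Gaussian density. On each side of the mode, the term nearest the mode is at most $1/(s\sqrt{2\pi})$. Every other term is at most the average of $\varphi$ over the adjacent interval of length $2\pi$ in the direction of the mode. So the sum is at most $2/(s\sqrt{2\pi})+1/(2\pi)$.

**Lemma 3** (Kolmogorov–Rogozin inequality). *Let $S$ be a sum of $N$ independent copies of a complex random variable $X$, and let $X'$ be an independent copy of $X$. Let $\lambda,R>0$, and suppose that $M=N\,\mathbb P(|X-X'|\ge\lambda)>0$. Then*
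$$
\mathbb P(|S|\le R)\le\frac{10}{\sqrt M}\Big(1+\frac R\lambda\Big).
$$

*Proof.* Identify $\mathbb C$ with $\mathbb R^2$, and let $\psi$ be the characteristic function of $X$. Let $D$ have the law of $X-X'$ conditioned on $|X-X'|\ge\lambda$. For $u\in\mathbb R^2$,
$$
N(1-|\psi(u)|^2)=N\,\mathbb E[1-\cos\langle u,X-X'\rangle]\ge M\,\mathbb E[1-\cos\langle u,D\rangle].
$$
By $t\le e^{t-1}$ and Jensen's inequality,
$$
|\psi(u)|^N\le e^{-N(1-|\psi(u)|^2)/2}\le\mathbb E\,e^{-M(1-\cos\langle u,D\rangle)/2}.
$$
Let $\Gamma$ be a standard Gaussian vector in $\mathbb R^2$, independent of everything else. Then
$$
e^{-1/2}\,\mathbb P(|S|\le R)\le\mathbb E\,e^{-|S|^2/(2R^2)}=\mathbb E\,\psi(\Gamma/R)^N\le\mathbb E\,e^{-M(1-\cos\eta)/2},
$$
where $\eta=\langle\Gamma,D\rangle/R$. Given $D$, the variable $\eta$ is Gaussian with standard deviation at least $\lambda/R$. By (W) and the bound $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$, the last expectation is at most
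$$
\Big(1+\frac R\lambda\Big)\int_{\mathbb R}e^{-Mx^2/\pi^2}\,dx=\Big(1+\frac R\lambda\Big)\frac{\pi^{3/2}}{\sqrt M}.
$$
Finally, $e^{1/2}\pi^{3/2}<10$. ∎

Thus, when $M$ is large, $|S|$ is unlikely to be much smaller than $\lambda\sqrt M$. We will choose $\lambda$ to be the size of a summand in (2) with $g$ near a suitable value $na_kx$.

**Proposition 4.** *For every $k$ and every $\varepsilon>0$, $\mathbb P(|Z_k|\le e^{n(L_k-\varepsilon)})$ is exponentially small.*

*Proof.* We again use downward induction, the case $k=d+1$ being trivial. Let $k\le d$.

**Case 1: $\beta\in E_k$.** By Lemma 1, $p_j=m_j$ for all $j\ge k$. Hence $|\mathbb EZ_k|=e^{nL_k+o(n)}$ by (2) and (3). Also $r_k>1$ and $m_k>f_k$. By (5) and Markov's inequality,
$$
\mathbb P\big(|Z_k-\mathbb EZ_k|\ge\tfrac12|\mathbb EZ_k|\big)\le e^{-nr_k(m_k-f_k)+o(n)}.
$$
This is exponentially small, which proves the claim.

**Case 2: $\beta\notin E_k$.** Now $p_k=f_k$. Put $s(x)=\ell_k-a_kx^2/2$, which is positive for $0\le x<\sigma_k$. At $x=\min(2\sigma,\sigma_k)$ we have
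$$
a_k\sigma x+\tfrac12s(x)=f_k .
$$
Indeed, the left side equals $\frac12\ell_k+a_k\sigma^2$ at $x=2\sigma$, and $a_k\sigma_k\sigma$ at $x=\sigma_k$. By continuity we can therefore fix $x\in[0,\sigma_k)$ with
$$
s(x)>0,\qquad a_k\sigma x+\tfrac12s(x)>f_k-\tfrac\varepsilon2. \tag{6}
$$

The function $t\mapsto e^{\beta t}$ on $\mathbb R$ is continuous and nonconstant. So there are bounded intervals $I,J$ of positive length whose images are at distance at least $2c$ from each other, for some $c>0$. Let $b=na_kx$. The images of $b+I$ and $b+J$ are at distance at least $2ce^{\sigma b}$. Hence any given $z\in\mathbb C$ is at distance at least $ce^{\sigma b}$ from one of these two images. The formula for the Gaussian density now gives
$$
\inf_{z\in\mathbb C}\mathbb P\big(|e^{\beta g}-z|\ge ce^{\sigma b}\big)
\ge\min\{\mathbb P(g\in b+I),\,\mathbb P(g\in b+J)\}
=e^{-na_kx^2/2+o(n)}. \tag{7}
$$

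Put
$$
y=e^{n(L_{k+1}-\varepsilon/2)},\qquad \lambda=ce^{\sigma b}y,\qquad R=e^{n(L_k-\varepsilon)}=e^{n(f_k-\varepsilon/2)}y .
$$
By the induction hypothesis, $\mathbb P(|Y|\ge y)\ge\frac12$ for large $n$. Condition on $Y$ and on an independent copy $X'$ of $X=e^{\beta g}Y$. On the event $|Y|\ge y$, apply (7) with $z=X'/Y$. This yields
$$
M=N_k\,\mathbb P(|X-X'|\ge\lambda)\ge e^{ns(x)+o(n)}.
$$
Lemma 3 therefore gives
$$
\mathbb P(|Z_k|\le R)\le e^{-ns(x)/2+o(n)}\Big(1+e^{n(f_k-\varepsilon/2-a_k\sigma x)}\Big),
$$
which is exponentially small by (6). ∎

## 5. Proof of the theorem

Recall that $L_1=p(\beta)$. By Proposition 2 and Markov's inequality,
$$
\mathbb P(\Phi_n>p+\varepsilon)\le e^{-nr_1\varepsilon+o(n)}.
$$
By Proposition 4, $\mathbb P(\Phi_n<p-\varepsilon)$ is exponentially small as well. This proves the exponential bound and convergence in probability. Almost sure convergence follows from the Borel–Cantelli lemma.

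For convergence in every $L^q$, it suffices by uniform integrability to show that $\sup_n\|\Phi_n\|_q<\infty$ for every $1\le q<\infty$. The positive part of $\Phi_n$ is bounded in $L^q$, because
$$
\mathbb E\,e^{\Phi_n}\le(\mathbb E|Z_1|)^{1/n}\le(N_1\cdots N_d)^{1/n}e^{\sigma^2(a_1+\dots+a_d)/2}\le C .
$$

For the negative part, we claim that for $g\sim N(0,na_k)$,
$$
\mathbb P\big(|1-ze^{-\beta g}|\le t\big)\le Ct\qquad(z\in\mathbb C,\ 0<t\le\tfrac12), \tag{8}
$$
with $C$ independent of $z$, $t$ and $n$. The event is empty if $z=0$, so write $z=e^w$. Since $|\log(1+v)|\le2|v|$ for complex $|v|\le\frac12$, the event forces $\beta g-w$ to lie within $2t$ of $2\pi i\mathbb Z$. Then both $\sigma g-\operatorname{Re}w$ and $\tau g-\operatorname{Im}w$ lie within $2t$ of $2\pi\mathbb Z$. One of these two variables is Gaussian with standard deviation at least $|\beta|\sqrt{a_k/2}>0$. So (W) gives (8).

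Write $\log^-t=\max(-\log t,0)$. We show by downward induction that $\|\log^-|Z_k|\|_q=O(\sqrt n)$. This is trivial for $k=d+1$. If it holds for $k+1$, then $Y_1\ne0$ almost surely, and (2) can be written as
$$
Z_k=e^{\beta g_1}\,Y_1\,(1-ze^{-\beta g_1}),\qquad z=-\frac1{Y_1}\sum_{j\ge2}e^{\beta g_j}Y_j .
$$
Here $z$ is independent of $g_1$. By (8), the variable $\log^-|1-ze^{-\beta g_1}|$ has an exponential tail, uniformly in $n$. Therefore
$$
\|\log^-|Z_k|\|_q\le\sigma\|g_1\|_q+\|\log^-|Z_{k+1}|\|_q+C_q=O(\sqrt n).
$$
Taking $k=1$ and dividing by $n$ bounds the negative part of $\Phi_n$ in $L^q$. The theorem is proved. ∎

## 6. The zeros

Let $\mu_n$ be the counting measure of the zeros of $\mathcal Z_n$, with multiplicities.

**Corollary.** *Assume (1). Under any coupling of the models, almost surely $\Phi_n\to p$ in $L^1_{\mathrm{loc}}(\mathbb C)$ and $\mu_n/n\to\Delta p/(2\pi)$ vaguely.*

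Here $\Delta$ is the distributional Laplacian. We use two textbook facts.

1. If $f\not\equiv0$ is entire, then $\log|f|$ is subharmonic, and $\Delta\log|f|/(2\pi)$ is the counting measure of its zeros.
2. A sequence of subharmonic functions on $\mathbb C$ that is uniformly bounded above on each compact set either tends to $-\infty$ uniformly on compact sets, or has a subsequence that converges in $L^1_{\mathrm{loc}}$ [9, Theorem 4.1.9].

*Proof.* By the theorem and Fubini's theorem, almost surely $\Phi_n(\beta)\to p(\beta)$ for Lebesgue-almost every $\beta$ and for every integer $\beta$. Fix such an outcome.

If $K$ is a positive integer and $|\sigma|\le K$, then $|\mathcal Z_n(\beta)|\le\mathcal Z_n(K)+\mathcal Z_n(-K)$. So the subharmonic functions $\Phi_n$ are uniformly bounded above on compact sets. No subsequence tends to $-\infty$, because $\Phi_n(0)\ge0$.

By fact 2, every subsequence has a further subsequence that converges in $L^1_{\mathrm{loc}}$. Its limit must equal $p$ almost everywhere. Thus $\Phi_n\to p$ in $L^1_{\mathrm{loc}}$. By fact 1, $\mu_n/n=\Delta\Phi_n/(2\pi)\to\Delta p/(2\pi)$ as distributions. For positive measures this implies vague convergence. ∎

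The limit is explicit. Each $p_k$ is continuous and piecewise polynomial. By Green's formula, $\Delta p_k$ is its pointwise Laplacian plus the jumps of its normal derivative along the phase boundaries. The formulas in the proof of Lemma 1 show that there is no jump between $F_k$ and $G_k$, and that the jump across $\partial E_k$ is $|\nabla(f_k-m_k)|$. Hence $\Delta p_k$ is the sum of:

- $2a_k$ times area measure on $F_k$;
- $\sqrt{a_k\ell_k}$ times length measure on the boundary between $E_k$ and $F_k$;
- $\sqrt2\,a_k|\tau|$ times length measure on the boundary between $E_k$ and $G_k$.

Summing over $k$ gives the measure in [11, Theorem 2.3].

## References

1. B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36 (1965), 299–303.
2. D. Capocaccia, M. Cassandro and P. Picco, On the existence of thermodynamics for the generalized random energy model. *J. Stat. Phys.* 46 (1987), 493–505.
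3. B. Derrida, The zeroes of the partition function of the random energy model. *Physica A* 177 (1991), 31–37.
4. B. Derrida, M. R. Evans and E. R. Speer, Mean field theory of directed polymers with random complex weights. *Comm. Math. Phys.* 156 (1993), 221–244.
5. B. Derrida and E. Gardner, Solution of the generalised random energy model. *J. Phys. C* 19 (1986), 2253–2274.
6. C.-G. Esseen, On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* 9 (1968), 290–308.
7. M. Fels, L. Hartung and A. Klimovsky, The phase diagram of the complex continuous random energy model: the weak correlation regime. arXiv:2304.03574.
8. L. Hartung and A. Klimovsky, The phase diagram of the complex branching Brownian motion energy model. *Electron. J. Probab.* 23 (2018); arXiv:1704.05402.
9. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*. Springer, 1983.
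10. Z. Kabluchko and A. Klimovsky, Complex random energy model: zeros and fluctuations. *Probab. Theory Related Fields* 158 (2014), 159–196.
11. Z. Kabluchko and A. Klimovsky, Generalized random energy model at complex temperatures. arXiv:1402.2142.
12. Z. Kabluchko and D. Zaporozhets, Asymptotic distribution of complex zeros of random analytic functions. *Ann. Probab.* 42 (2014); arXiv:1407.6523.
13. L. Medina-Espinosa and G. R. Moreno Flores, Directed polymers in complex-valued random environments on the tree. arXiv:2310.02209.
14. B. A. Rogozin, An estimate for concentration functions. *Theory Probab. Appl.* 6 (1961), 94–97.
15. K. Takahashi, Replica analysis of partition-function zeros in spin-glass models. *J. Phys. A* 44 (2011), 235001.
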